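\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbF{\mathbb{F}}
\def\bbZ{\mathbb{Z}}
\def\bfk{\mathbf{k}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calJ{\mathcal{J}}
\def\calS{\mathcal{S}}
\def\frakg{\mathfrak{g}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\title{Finite groups of Lie type and Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the generic part of the group algebra of a finite group of Lie type in defining characteristic, graded by powers of the radical, is described by the principal block of the algebraic group. In large characteristic it is Koszul in a range of degrees. Already for $SL_3(\bbF_p)$ it differs from the corresponding algebra for the Frobenius kernel, and the group algebra itself has no positive grading.
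\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $p$ be a prime and let $\bfk$ be an algebraic closure of $\bbF_p$. Let $G$ be a simply connected semisimple group over $\bfk$, defined over $\bbF_p$, with Frobenius endomorphism $F$ and an $F$-stable maximal torus $T$ lying in an $F$-stable Borel subgroup. Consider the finite group $\Gamma=G^F$ and the Frobenius kernel $G_1$. By restriction of scalars, $\Gamma$ may be the group of $\bbF_q$-points of any simply connected semisimple group over $\bbF_q$, where $q$ is a power of $p$.

For weights far from the walls of the alcoves, $\Gamma$ and $G_1T$ have the same Cartan invariants \cite{Hum}, and the same first extension groups and socle layers of projective modules \cite{And}. Moreover, the Deligne--Lusztig characters decompose like baby Verma modules and like Weyl modules \cite{J81}. These results are numerical. They leave open whether the coincidence comes from an isomorphism of algebras, and whether $\bfk\Gamma$ shares the Koszul property, which holds for the regular blocks of $G_1$ when $p$ is large \cite{AJS}. The basic algebra of $\bfk\Gamma$ is known for $SL_2$, see \cite{Kos}. For $GL_3$ the generic Deligne--Lusztig lattices are described in \cite{LLHLM}. For a maximal unipotent subgroup, the graded algebra of the radical filtration is a restricted enveloping algebra \cite{LN}.

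We answer both questions for generic weights. The category to compare with $\Gamma$ turns out to be the principal block of $G$ in the lowest $p^2$-alcove, and not a block of $G_1T$. Let $C$ be the set of weights in the lowest $p$-alcove and let $h$ be the largest Coxeter number of a simple factor of $G$. Let $x=w\cdot 0$ be a restricted weight, with $w$ in the extended affine Weyl group. For $\lambda\in C$ we match the simple $\Gamma$-module $S(x,\lambda)=L(w\cdot\lambda)$ with the simple $G$-module $\widetilde S(x,\lambda)=L(x)\otimes L(\lambda)^F$. The radical graded algebra of a family of simple modules is defined in Section \ref{s_rad}, and generic sets of weights in Section \ref{s_comb}. Our main result is Theorem \ref{thm_main} together with Theorem \ref{thm_Kos}.

\begin{thm}
\label{thm_A}
Let $n\geqslant 2$ and let $\Lambda\subset C$ be $2h(n+2)$-generic. Consider the families $S(x,\lambda)$ and $\widetilde S(x,\lambda)$ with $\lambda\in\Lambda$.

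{\rm(a)} Their radical graded algebras are isomorphic.

{\rm(b)} Their Yoneda algebras are isomorphic in degrees $\leqslant n$.

{\rm(c)} If $p$ exceeds a bound depending only on $h$, then each $S(x,\lambda)$ has a projective resolution over $\gr\bfk\Gamma$ which is linear up to degree $n$. \qed
\end{thm}

Parts (a) and (b) do not use Lusztig's character formula, and no bound depends on $q$. For large $p$ we get the dimensions of the groups $\Ext^i_\Gamma$ in terms of Kazhdan--Lusztig polynomials, see Corollary \ref{coro_KL}. The comparison of higher extension groups for $\Gamma$ and $G$ in \cite{PSS} needs $q$ to be a large power of $p$; here $q=p$ is allowed. We prove nothing about weights close to the walls, and the Koszul property is obtained only up to a degree proportional to the distance from the walls.

In Appendix \ref{app} we show that one can neither replace $G$ by $G_1T$ nor lift the grading to the group algebra.

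\begin{thm}
\label{thm_B}
Let $\Gamma=SL_3(\bbF_p)$ with $p$ large. Assume that $\{\lambda\}$ is $40$-generic and set $S=L(\lambda)$.

{\rm(a)} The space $\Ext^2_\Gamma(S,S)$ is a plane. Its nonzero subspaces of the form $\Ext^1_\Gamma(S',S)\circ\Ext^1_\Gamma(S,S')$, with $S'$ simple, are six distinct lines. Their cross-ratios include $d^2/(d^2-1)$ for $d=\langle\lambda+\rho,\alpha^\vee\rangle$ and each root $\alpha$. For the trivial $G_1T$-module the same construction gives only three lines.

{\rm(b)} Let $e\in\bfk\Gamma$ be an idempotent that kills no $S(x,\mu)$ with $|\mu-\lambda|\leqslant 40$, for instance $e=1$. Then $e\bfk\Gamma e$ has no positive grading. \qed
\end{thm}

By (a), the Yoneda algebra near $S$ determines $\lambda$ up to a number of possibilities bounded independently of $p$. Thus there is no translation principle for $\Gamma$, although the numerical invariants above are invariant under translation.

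The proof of Theorem \ref{thm_A} rests on the behaviour of translation functors under tensor products with small modules, in the spirit of \cite{BG}. Lemma \ref{lem_proj} and Lemma \ref{lem_rad} are essentially known from \cite{Cha}, \cite{J81}, \cite{And}; we include proofs because we need them in a functorial form. The new ingredient is the control of products, see Lemmas \ref{lem_mult} and \ref{lem_comp}.

\section{Finite groups of Lie type and Koszul algebras}
All modules are finite dimensional over $\bfk$, except for coordinate rings and for the lattices in Section \ref{s_step2}. Our reference for representations of $G$, $G_1$ and $G_1T$ is \cite{J}. We assume that $p\geqslant 2h$, which is automatic in the situation of Theorem \ref{thm_A}. Set $c=2h$.

\subsection{Radical filtrations}
\label{s_rad}
For an object $M$ of finite length set $\gr^iM=\rad^iM/\rad^{i+1}M$ and $\gr M=\bigoplus_i\gr^iM$.

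\begin{df}
Let $(S_a)$ be a finite family of simple objects in a $\bfk$-linear abelian category of finite length, with projective covers $P_a$. Its \emph{radical graded algebra} and its \emph{Yoneda algebra} are
$$
\bigoplus_{i,a,b}\Hom(P_a,\gr^iP_b),\qquad \bigoplus_{i,a,b}\Ext^i(S_a,S_b).
$$
In both cases the product is induced by composition.
\end{df}

For modules over a finite dimensional algebra $A$, the first algebra is the opposite of an idempotent truncation of $\gr A$.

\begin{df}
A projective resolution $P^\bullet$ of a simple graded $\gr A$-module in degree zero is \emph{linear up to degree} $n$ if $P^i$ is generated in degree $i$ for each $i\leqslant n$. A grading of $A$ is \emph{positive} if $A=\bigoplus_{i\geqslant 0}A_i$ and $A_0$ is semisimple.
\end{df}

\subsection{Weights}
\label{s_comb}
Let $X$ be the weight lattice, $W$ the Weyl group, $w_0$ its longest element and $\rho$ the half sum of the positive roots. The group $\widehat W=W\ltimes pX$ acts on $X$ by $w\cdot\lambda=w(\lambda+\rho)-\rho$. The stabilizer of $0$ is trivial. We have
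$$
C=\{\lambda\in X;\ 0<\langle\lambda+\rho,\alpha^\vee\rangle<p\ \text{ for all }\alpha>0\}.
$$
Let $\Omega\subset\widehat W$ be the stabilizer of the corresponding alcove.

For $\nu\in X$ set $|\nu|=\max_\alpha|\langle\nu,\alpha^\vee\rangle|$. For a $G$-module $E$, let $|E|$ be the maximum of $|\nu|$ over its weights. We write $E^F$ for the pull-back of $E$ by $F$. Each $G$-module which is trivial on $G_1$ has this form for a unique $E$. The weights of $E^F$ are the $p\sigma\nu$, where $\nu$ is a weight of $E$ and $\sigma$ is a diagram automorphism. We will often use that
\begin{equation}
\label{eq_F}
E^F=E\quad\text{as }\Gamma\text{-modules.}
\end{equation}

\begin{df}
Let $D\geqslant 0$ be an integer. A weight $\lambda$ is $D$-\emph{deep} if $D<\langle\lambda+\rho,\alpha^\vee\rangle<p-D$ for each $\alpha>0$. A nonempty set $\Lambda\subset C$ is $D$-\emph{generic} if its elements are $D$-deep and $|\omega\cdot\lambda-\mu|>2D$ for all $\lambda,\mu\in\Lambda$ and $\omega\in\Omega\backslash\{1\}$.
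\end{df}

For example, take the $D$-deep weights in a convex fundamental domain for $\Omega$ that are at distance $>D$ from its boundary. For fixed $G$ and $D$, this omits a proportion $O(1/p)$ of the weights in the domain.

For $\lambda\in C$ we write $V(\lambda)$ for $L(\lambda)=\Delta(\lambda)=\nabla(\lambda)$. We have
\begin{equation}
\label{eq_ss}
\Ext^i_G(V(\lambda),V(\mu))=0\qquad\forall i>0,\ \forall\lambda,\mu\in C.
\end{equation}
Suppose that $\mu$ is $D$-deep and $|E|\leqslant D$. Then $p\geqslant h(D+1)$, so the dominant weights of $E$ are in $C$ and $E$ is semisimple. Moreover, Brauer's formula gives
\begin{equation}
\label{eq_Br}
E\otimes V(\mu)\simeq\bigoplus_{\lambda\in C}V(\lambda)^{\oplus\dim E_{\lambda-\mu}}.
\end{equation}

\subsection{The principal block}
\label{s_block}
Let $\calC$ be the category of $G$-modules whose composition factors have highest weights in $\widehat W\cdot 0$. Let $\calS$ be the set of restricted weights in $\widehat W\cdot0$. The simple objects of $\calC$ are the modules $L(x)\otimes L(\nu)^F$ with $x\in\calS$ and $\nu$ dominant. For $M\in\calC$, let $\|M\|$ be the maximum of $|\nu|$ over its composition factors. We have $\|E^F\otimes M\|\leqslant|E|+\|M\|$.

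For $M,N\in\calC$ we define the $G$-module $H^i(M,N)$ by
$$
H^i(M,N)^F=\Ext^i_{G_1}(M,N).
$$
Let $\rad_1^iM$ be the radical filtration of $M$ over $G_1$. It consists of $G$-submodules. Its layers are denoted by $\gr_1^iM$.

For a restricted weight $\xi$, let $Q(\xi)$ be the indecomposable tilting module with highest weight $2(p-1)\rho+w_0\xi$. Over $G_1$ it is the projective cover and the injective hull of $L(\xi)$, see \cite[II.11.11,~II.E.9]{J}. It is a summand of the tensor product of the Steinberg module with a $G$-module, so it is also projective over $\Gamma$. Pairing its highest weight with the highest coroots gives $\|Q(x)\|\leqslant c$ for $x\in\calS$.

\begin{lem}
\label{lem_res}
Each $M\in\calC$ has a resolution $P^\bullet\to M$ in $\calC$ which is a minimal projective resolution over $G_1$, and such that
$$
P^i=\bigoplus_{x\in\calS}E_{i,x}^F\otimes Q(x),\qquad |E_{i,x}|\leqslant\|M\|+ic
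$$
for $i\leqslant r$, provided that a $(\|M\|+rc)$-deep weight exists. In this case we have $|H^i(M,N)|\leqslant\|M\|+\|N\|+ic$ for each $N\in\calC$ and $i\leqslant r$.
\end{lem}
\begin{proof}
Set $E_{0,x}=H^0(Q(x),\gr^0_1M)$. This is a quotient of $H^0(Q(x),M)$. The latter module is semisimple, because $|H^0(Q(x),M)|\leqslant\|M\|$. A choice of splittings gives a morphism $P^0\to M$ which is an isomorphism on the tops over $G_1$. Its kernel $M'$ satisfies $\|M'\|\leqslant\|M\|+c$, and we repeat the construction up to degree $r$. Minimality is only required, and only used, up to this degree. Beyond it we use the evaluation maps $\bigoplus_xH^0(Q(x),M')^F\otimes Q(x)\to M'$. Finally, $H^i(M,N)$ is a subquotient of $\bigoplus_xE_{i,x}^*\otimes H^0(Q(x),N)$.
\end{proof}

Let $\calJ\subset\calC$ be the Serre subcategory generated by the modules $\widetilde S(x,\lambda)$ with $x\in\calS$ and $\lambda\in C$. In Theorem \ref{thm_A}, the projective covers of these modules are taken in $\calJ$, and their extension groups are taken over $G$.

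\begin{lem}
\label{lem_G}
{\rm(a)} Let $M,N\in\calC$ and $i\geqslant0$. Let $E$, $E'$ be $G$-modules such that $E$ and the modules $H^j(M,N)\otimes E'$ with $j\leqslant i$ are direct sums of modules $V(\nu)$, $\nu\in C$. Then restriction to $G_1$ gives an isomorphism
$$
\Ext^i_G(M\otimes E^F,N\otimes E'^F)\simeq\Hom_G(E,H^i(M,N)\otimes E').
$$

{\rm(b)} If $\lambda$ is $c$-deep, then $\widetilde P(x,\lambda)=Q(x)\otimes V(\lambda)^F$ is the projective cover of $\widetilde S(x,\lambda)$ in $\calJ$, and $\rad^i\widetilde P(x,\lambda)=\rad_1^iQ(x)\otimes V(\lambda)^F$.
\end{lem}
\begin{proof}
Part (a) follows from \eqref{eq_ss} and the Lyndon--Hochschild--Serre spectral sequence for $G_1\subset G$. The module $\widetilde P(x,\lambda)$ is in $\calJ$ by \eqref{eq_Br}. It represents the functor $\Hom_G(V(\lambda),H^0(Q(x),\bullet))$, which is exact on $\calJ$ by \eqref{eq_ss}. For the same reason an object of $\calJ$ is semisimple over $G$ if and only if it is semisimple over $G_1$. This gives (b).
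\end{proof}

\subsection{Translation functors}
For $M\in\calC$ and $\lambda\in C$, let $M_\lambda$ be the summand of $V(\lambda)\otimes M$ in the linkage class $\widehat W\cdot\lambda$. This summand is determined by the action of $G_1$, so we have $(E^F\otimes M)_\lambda=E^F\otimes M_\lambda$. The same definition makes sense for $G_1T$-modules in the linkage class $\widehat W\cdot0$.

Since $p$ is prime to the index of the root lattice in $X$, the functor $M\mapsto M_\lambda$ is the sum of the translation functors from $\omega\cdot0$ to $\omega\cdot\lambda$, where $\omega\in\Omega$. It is an equivalence onto the linkage class of $\lambda$. It replaces the highest weight $w\cdot0$ of a simple module, of an indecomposable tilting module or of a baby Verma module $\widehat Z(w\cdot0)$ by $w\cdot\lambda$, see \cite[II.7.9,~II.9.22]{J}. In particular we have
$$
\bfk_\lambda=V(\lambda),\qquad L(x)_\lambda=L(w\cdot\lambda),\qquad Q(x)_\lambda=Q(w\cdot\lambda)\qquad\text{for }x=w\cdot0\in\calS.
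$$

\begin{df}
For a morphism of $G$-modules $\varphi\colon V(\lambda)\to E\otimes V(\mu)$, let $\varphi_M$ be the composition
$$
M_\lambda\hookrightarrow V(\lambda)\otimes M\xrightarrow{\varphi\otimes1}E\otimes V(\mu)\otimes M\twoheadrightarrow E\otimes M_\mu.
$$
\end{df}

The morphism $\varphi_M$ is natural in $M$. We have $\varphi_\bfk=\varphi$, and $\varphi_{E'^F\otimes M}=1\otimes\varphi_M$ for each $G$-module $E'$.

\begin{lem}
\label{lem_dec}
If $\mu$ is $|E|$-deep, then the map
$$
\theta_M\colon\bigoplus_{\lambda\in C}\Hom_G(V(\lambda),E\otimes V(\mu))\otimes M_\lambda\to E\otimes M_\mu,\qquad\varphi\otimes v\mapsto\varphi_M(v)
$$
is an isomorphism for each $M$.
\end{lem}
\begin{proof}
We work with $G_1T$-modules. We may assume that $E$ is simple. Then the weights $\mu+\eta$, where $\eta$ runs over the distinct weights of $E$, are in $C$ and are congruent modulo the root lattice. Hence they are in distinct linkage classes.

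Both sides are exact in $M$. By \eqref{eq_Br} and the $W$-invariance of the character of $E$, they have the same character if $M$ is a baby Verma module. The character of any $M$ is a locally finite combination of characters of baby Verma modules, so the two sides always have the same character.

Take $M=Z=\widehat Z(0)$, the baby Verma module with top $\bfk$. The module $E\otimes\widehat Z(\mu)$ is filtered by the modules $\widehat Z(\mu+\eta)$. Baby Verma modules have no self-extensions over $G_1T$, so we get
\begin{equation}
\label{eq_Z}
E\otimes\widehat Z(\mu)\simeq\bigoplus_\eta\widehat Z(\mu+\eta)^{\oplus\dim E_\eta}.
\end{equation}
Thus the map induced by $\theta_Z$ on the tops is $\theta_\bfk$, which is invertible by \eqref{eq_Br}. So $\theta_Z$ is surjective, hence invertible. For a submodule $M\subset Z$ the map $\theta_M$ is injective, hence invertible. By exactness the same holds for each subquotient of $Z$. Each simple module in the linkage class is such a subquotient up to a twist by an element of $pX$, see \cite[II.9.16]{J}. We conclude by the five lemma.
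\end{proof}

The assignment $\varphi\mapsto\varphi_M$ need not respect composition, because it involves a projection. The next lemma says that it does so modulo the radical.

\begin{lem}
\label{lem_mult}
Consider morphisms $\varphi\colon V(\lambda)\to E\otimes V(\mu)$ and $\psi\colon V(\mu)\to E'\otimes V(\nu)$, where $\nu$ is $(|E|+|E'|)$-deep. For each $M\in\calC$ the image of
$$
\delta_M=(1\otimes\psi_M)\circ\varphi_M-((1\otimes\psi)\circ\varphi)_M\colon M_\lambda\to E\otimes E'\otimes M_\nu
$$
is contained in $E\otimes E'\otimes(\rad_1M)_\nu$.
\end{lem}
\begin{proof}
Again we view $\delta$ as a natural transformation of exact functors on $G_1T$-modules. We have $\delta_\bfk=0$. By \eqref{eq_Z}, the map $\delta_Z$ goes from $\widehat Z(\lambda)$ to a direct sum of modules $\widehat Z(\lambda')$ with $\lambda'\in C$. A morphism $\widehat Z(\lambda)\to\widehat Z(\lambda')$ is zero if $\lambda\ne\lambda'$, by the linkage principle, and is a scalar if $\lambda=\lambda'$. Since $\delta_Z$ induces $\delta_\bfk$ on the tops, we get $\delta_Z=0$. Thus $\delta$ vanishes on each subquotient of $Z$, and so on each semisimple module. Now use the naturality of $\delta$ for the map $M\to M/\rad_1M$.
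\end{proof}

\subsection{Projective $\Gamma$-modules}
By Steinberg's theorem, the modules $L(\kappa)$ with $\kappa$ restricted form a complete set of pairwise non-isomorphic simple $\Gamma$-modules. We have $S(x,\lambda)=L(x)_\lambda$. Therefore
\begin{equation}
\label{eq_St}
S(x,\lambda)\simeq S(y,\mu)\ \Longrightarrow\ (x,\lambda)=(y,\mu)\ \text{ or }\ \mu=\omega\cdot\lambda\text{ with }\omega\in\Omega\backslash\{1\}.
\end{equation}
Let $P(x,\lambda)$ be the restriction of $Q(x)_\lambda$ to $\Gamma$.

\begin{lem}
\label{lem_proj}
If $\lambda$ is $c$-deep, then $P(x,\lambda)$ is the projective cover of $S(x,\lambda)$.
\end{lem}
\begin{proof}
We use the filtration of the induction functor from \cite{BNP}. Write $Q(x)_\lambda=Q(\xi)$. Since $\bfk\Gamma$ is a symmetric algebra, it suffices to show that the socle of $Q(\xi)$ over $\Gamma$ is $L(\xi)$. The Lang map identifies $G/\Gamma$ with $G$, where $g$ acts by $u\mapsto guF(g)^{-1}$. By \cite[II.4.20]{J}, the $G$-module $\bfk[G/\Gamma]$ is thus filtered by the modules $\nabla(-w_0\nu)\otimes\nabla(\nu)^F$, with each dominant $\nu$ occurring once. For a restricted weight $\kappa$ we get
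$$
\dim\Hom_\Gamma(L(\kappa),Q(\xi))\leqslant\sum_\nu\dim\Hom_G(L(\kappa)\otimes\Delta(\nu),Q(\xi)\otimes\nabla(\nu)^F).
$$
The term $\nu=0$ is $\delta_{\kappa,\xi}$. Suppose that the term $\nu$ is nonzero. The module $Q(\xi)\otimes\nabla(\nu)^F$ has simple socle $L(\xi)\otimes L(\nu)^F$, so this socle is a composition factor of $L(\kappa)\otimes\Delta(\nu)$. In particular $\xi+p\sigma\nu\leqslant\kappa+\nu$. Pairing with a suitable highest coroot gives $p|\nu|\leqslant(p-1)(h-1)+|\nu|$. Thus $|\nu|\leqslant h-1$.

Over $G_1$, the module $L(\kappa)$ embeds in $\Delta(\nu)^*\otimes Q(x)_\lambda$. By Lemma \ref{lem_dec} we deduce that $L(\kappa)=L(x)_\mu$ with $|\mu-\lambda|\leqslant h-1$. The weight $\mu$ is $h$-deep. By the same lemma, $L(\kappa)\otimes\Delta(\nu)$ is a sum of restricted simple modules. This forces $\nu=0$.
\end{proof}

\begin{lem}
\label{lem_rad}
Let $M\in\calC$ and let $\lambda$ be $(\|M\|+c)$-deep. The radical filtration of the $\Gamma$-module $M_\lambda$ is given by the submodules $(\rad_1^iM)_\lambda$.
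\end{lem}
\begin{proof}
It is enough to treat $i=1$. Let $P^0\to M$ be as in Lemma \ref{lem_res}. By \eqref{eq_F} and Lemma \ref{lem_dec}, the morphism of $\Gamma$-modules $P^0_\lambda\to(\gr^0_1M)_\lambda$ is a direct sum of canonical surjections $P(x,\mu)\to S(x,\mu)$ with $\mu$ a $c$-deep weight. By Lemma \ref{lem_proj} it is the projection on the top. It factors through the surjection $P^0_\lambda\to M_\lambda$. So $(\gr_1^0M)_\lambda$ is also the top of $M_\lambda$.
\end{proof}

\subsection{Extension groups}
\label{s_ext}
In this section we fix integers $m,n\geqslant0$ and a $D$-generic set $\Lambda$, where $D\geqslant 2m+(n+2)c$. The letters $\lambda,\mu,\nu$ denote elements of $\Lambda$, and $M,N,N'$ denote objects of $\calC$ with $\|\bullet\|\leqslant m$.

Let $i\leqslant n$ and $H=H^i(M,N)$. Lemma \ref{lem_res} gives $|H^j(M,N)|\leqslant D$ for $j\leqslant i$. By Lemma \ref{lem_G} (a), the identity of $H$ corresponds to a morphism $\ev\colon H^F\otimes M\to N[i]$ in the derived category of $\calC$. We define the map
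$$
\Phi\colon\Hom_G(V(\lambda),H^i(M,N)\otimes V(\mu))\to\Ext^i_\Gamma(M_\lambda,N_\mu)
$$
by sending $\varphi$ to the composition
$$
M_\lambda\xrightarrow{\varphi_M}H\otimes M_\mu=(H^F\otimes M)_\mu\xrightarrow{\ev_\mu}N_\mu[i].
$$
The equality in the middle is \eqref{eq_F}. The map $\Phi$ is natural in $M$ and $N$.

\begin{lem}
\label{lem_bij}
The map $\Phi$ is bijective.
\end{lem}
\begin{proof}
For $i=0$ the definition of $\Phi$ makes sense for any two objects of $\calC$. First, we take $i=0$ and replace $M$ by $P=E^F\otimes Q(x)$, where $|E|\leqslant m+(n+1)c$. The $\Gamma$-module $P_\lambda$ is projective, and $H^0(P,N)$ is semisimple because $|H^0(P,N)|\leqslant D$. Hence both sides are exact in $N$, and we may assume that $N=E'^F\otimes L(y)$ is simple. Then $N_\mu$ is semisimple over $\Gamma$. By Lemmas \ref{lem_dec} and \ref{lem_proj}, the top of $P_\lambda$ is $E\otimes L(x)_\lambda$. So neither side changes if we replace $Q(x)$ by $L(x)$.

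If $x\ne y$, the source of $\Phi$ is zero. So is the target, by Lemma \ref{lem_dec}, by \eqref{eq_St} and by the genericity of $\Lambda$. If $x=y$, then $\Phi$ is identified with the map
$$
\Hom_G(V(\lambda),E^*\otimes E'\otimes V(\mu))\to\Hom_\Gamma(L(x)_\lambda,E^*\otimes E'\otimes L(x)_\mu),\quad\varphi\mapsto\varphi_{L(x)}.
$$
It is bijective for the same three reasons.

Now let $P^\bullet\to M$ be as in Lemma \ref{lem_res}, with $r=n+1$. Then $P^\bullet_\lambda$ is a projective resolution of $M_\lambda$ over $\Gamma$. We have just shown that
$$
\Phi\colon\Hom_G(V(\lambda),H^0(P^\bullet,N)\otimes V(\mu))\to\Hom_\Gamma(P^\bullet_\lambda,N_\mu)
$$
is an isomorphism of complexes in degrees $\leqslant n+1$. In these degrees $H^0(P^\bullet,N)$ is semisimple. Taking the $i$th cohomology gives a bijection between the two spaces in the statement. To identify it, lift $H$ to a $G$-submodule of cocycles in $H^0(P^i,N)$. The corresponding morphism $f\colon H^F\otimes P^i\to N$ represents $\ev$. Our bijection sends $\varphi$ to the class of $f_\mu\circ\varphi_{P^i}$. This class is $\Phi(\varphi)$, because $\varphi_{P^\bullet}$ is a morphism of complexes which lifts $\varphi_M$.
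\end{proof}

\begin{lem}
\label{lem_comp}
Let $i+j\leqslant n$. Let $E\subset H^i(M,N)$ and $E'\subset H^j(N,N')$ be submodules with $|E|+|E'|\leqslant D$, and let $\pi\colon E\otimes E'\to H^{i+j}(M,N')$ be the Yoneda product. For $\varphi\colon V(\lambda)\to E\otimes V(\mu)$ and $\psi\colon V(\mu)\to E'\otimes V(\nu)$ we have
$$
\Phi(\psi)\circ\Phi(\varphi)=\ev_\nu\circ(\pi\otimes1)\circ(1\otimes\psi_M)\circ\varphi_M.
$$
\end{lem}
\begin{proof}
The transformation $\psi_\bullet$ is natural on the derived category, as it relates exact functors. Apply this to $\ev\colon E^F\otimes M\to N[i]$. We get
$$
\psi_N\circ\ev_\mu=(1\otimes\ev_\nu)\circ\psi_{E^F\otimes M}=(1\otimes\ev_\nu)\circ(1\otimes\psi_M).
$$
It remains to see that the composition $(E\otimes E')^F\otimes M\to N'[i+j]$ of the two evaluation maps is $\ev\circ(\pi\otimes1)$. This is true over $G_1$ by the definition of $\pi$. So it is true over $G$ by Lemma \ref{lem_G} (a).
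\end{proof}

\subsection{Identification of the graded algebras}
For $\varphi$, $\psi$, $\pi$ as in Lemma \ref{lem_comp} we write $\psi*\varphi=(\pi\otimes1)\circ(1\otimes\psi)\circ\varphi$. The isomorphisms in Lemma \ref{lem_G} (a) take the Yoneda product over $G$ to the product $*$.

\begin{thm}
\label{thm_main}
Let $n\geqslant2$ and let $\Lambda$ be $(n+2)c$-generic. The families $S(x,\lambda)$ and $\widetilde S(x,\lambda)$, with $x\in\calS$ and $\lambda\in\Lambda$, have isomorphic radical graded algebras. Their Yoneda algebras are isomorphic in degrees $\leqslant n$. Both isomorphisms respect the labels $(x,\lambda)$.
\end{thm}
\begin{proof}
First, apply Section \ref{s_ext} with $m=0$. For $i\leqslant n$, Lemmas \ref{lem_G} and \ref{lem_bij} give
\begin{equation}
\label{eq_ext}
\begin{aligned}
\Ext^i_G(\widetilde S(x,\lambda),\widetilde S(y,\mu))&\simeq\Hom_G(V(\lambda),H^i(L(x),L(y))\otimes V(\mu))\\
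&\simeq\Ext^i_\Gamma(S(x,\lambda),S(y,\mu)).
\end{aligned}
\end{equation}
We have $|H^i(L(x),L(y))|\leqslant ic$ and $\rad_1L(x)=0$. Hence Lemmas \ref{lem_mult} and \ref{lem_comp} imply that $\Phi(\psi)\circ\Phi(\varphi)=\Phi(\psi*\varphi)$ in total degree $\leqslant n$. This proves the claim on Yoneda algebras.

Next, apply Section \ref{s_ext} with $(m,n)$ replaced by $(c,0)$. This is allowed because $(n+2)c\geqslant4c$. Set $A^i_{xy}=H^0(Q(x),\rad_1^iQ(y))$. We have $|A^i_{xy}|\leqslant c$. Lemmas \ref{lem_G}, \ref{lem_rad} and \ref{lem_bij} give isomorphisms
\begin{align*}
\Hom_G(\widetilde P(x,\lambda),\rad^i\widetilde P(y,\mu))&\simeq\Hom_G(V(\lambda),A^i_{xy}\otimes V(\mu))\\
&\simeq\Hom_\Gamma(P(x,\lambda),\rad^iP(y,\mu)),
\end{align*}
compatible with the inclusions as $i$ varies. So they identify the two radical graded algebras as graded vector spaces.

Let $\varphi\colon V(\lambda)\to A^i_{xy}\otimes V(\mu)$ and $\psi\colon V(\mu)\to A^j_{yz}\otimes V(\nu)$. By Lemma \ref{lem_comp} we have
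$$
\Phi(\psi)\circ\Phi(\varphi)-\Phi(\psi*\varphi)=\ev_\nu\circ(\pi\otimes1)\circ\delta_{Q(x)}.
$$
The image of $\pi$ is in $A^{i+j}_{xz}$, whose elements map $\rad_1Q(x)$ into $\rad_1^{i+j+1}Q(z)$. By Lemmas \ref{lem_mult} and \ref{lem_rad}, the right hand side has its image in $\rad^{i+j+1}P(z,\nu)$. Thus the identification respects the products.
\end{proof}

\begin{rk}
By \eqref{eq_Br}, the spaces in \eqref{eq_ext} have the dimension of a weight space of $\Ext^i_{G_1}(L(x),L(y))$, that is, of an extension group over $G_1T$. This accounts for the numerical coincidences between $\Gamma$ and $G_1T$. The product $*$, however, involves the $6j$-symbols of the modules $V(\lambda)$, and these depend on $\lambda$, as in the exchange construction of \cite{EV}.
\end{rk}

\subsection{The Koszul property}
The following is proved in \cite{AJS}, where the character formula is deduced from its quantum analogue. For the Koszul property see also \cite{Ric}.

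\begin{thm}
\label{thm_AJS}
For each irreducible root system and each sufficiently large $p$, Lusztig's character formula holds and the regular blocks of the restricted enveloping algebra have a Koszul grading. \qed
\end{thm}

Both properties pass to products of groups. Hence they hold for $G$ as soon as $p$ exceeds a bound $p_0$ which depends only on $h$.

\begin{thm}
\label{thm_Kos}
Assume that $p>p_0$ and that $\lambda$ is $(n+2)c$-deep. Then $S(x,\lambda)$ has a projective resolution over $\gr\bfk\Gamma$ which is linear up to degree $n$.
\end{thm}
\begin{proof}
Let $P^\bullet\to L(x)$ be as in Lemma \ref{lem_res}, with $r=n$. A minimal projective resolution over $G_1$ is unique up to isomorphism. By Theorem \ref{thm_AJS} it is linear, and the grading filtration of each of its terms is the radical filtration, see \cite[Prop.~2.4.1]{BGS}. Hence the complex
$$
\gr_1^{j-n}P^n\to\cdots\to\gr_1^{j-1}P^1\to\gr_1^jP^0\to\gr_1^jL(x)\to0
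$$
is exact for each $j$, where negative layers are zero. Apply the exact functor $M\mapsto M_\lambda$. We have $\|P^i\|\leqslant(i+1)c$, so Lemma \ref{lem_rad} identifies $(\gr_1^jP^i)_\lambda$ with the layer $\gr^jP^i_\lambda$ over $\Gamma$. We obtain an exact sequence
$$
\gr P^n_\lambda\to\cdots\to\gr P^0_\lambda\to S(x,\lambda)\to0
$$
whose differentials have degree $1$. Each $\gr P^i_\lambda$ is projective over $\gr\bfk\Gamma$ and generated in degree zero, because $P^i_\lambda$ is projective over $\Gamma$. It remains to shift its grading by $i$.
\end{proof}

Let $\ell$ be the length function and let $P_{z,w}$ be the Kazhdan--Lusztig polynomials of $\widehat W$, relative to the walls of $C$.

\begin{coro}
\label{coro_KL}
Assume that $p>p_0$. In the setting of Theorem \ref{thm_main}, define $w,w'\in\widehat W$ by $w\cdot0=x+p\sigma\lambda$ and $w'\cdot0=y+p\sigma\mu$. For $i\leqslant n$, the dimension of $\Ext^i_\Gamma(S(x,\lambda),S(y,\mu))$ is the coefficient of $t^i$ in
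$$
\sum_zt^{\ell(w)+\ell(w')-2\ell(z)}P_{w_0z,w_0w}(t^{-2})P_{w_0z,w_0w'}(t^{-2}),
$$
where $z$ runs over the elements of $\widehat W$ such that $z\cdot0$ is dominant.
\end{coro}
\begin{proof}
The weights $w\cdot0$ and $w'\cdot0$ are in the Jantzen region. Under Lusztig's character formula, the sum above is the Poincar\'e polynomial of $\Ext^*_G(L(w\cdot0),L(w'\cdot0))$, see \cite{CPS} and \cite[II.C]{J}. Now use \eqref{eq_ext}.
\end{proof}

\appendix

\section{The group $SL_3(\bbF_p)$}
\label{app}
Here we prove Theorem \ref{thm_B}. Let $G=SL_3$ with its standard Frobenius endomorphism, and let $p>p_0$. Let $V$ be the natural module, with weights $e_1,e_2,e_3$, and let $\frakg\simeq\frakg^*$ be the adjoint module. We identify $\frakg$ with the quotient of $\End(V)$ by the scalars. We have $c=6$. Let $\lambda$ be as in Theorem \ref{thm_B}. The set $\Lambda=\{\mu;\ |\mu-\lambda|\leqslant6\}$ is $34$-generic, so Section \ref{s_ext} applies with $m=1$ and $n=2$.

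Let $s$ be the reflection in the upper wall of $C$. Let $\mathrm T$ be the translation functor from $\calC$ onto this wall, let $\mathrm T'$ be its biadjoint, and set $\Theta=\mathrm T'\mathrm T$. These functors are also defined over $G_1$. The module $K=\Theta\bfk$ is the tilting module with highest weight $s\cdot0$. It is uniserial with layers $\bfk$, $L(s\cdot0)$, $\bfk$. Its endomorphism ring, over $G$ or over $G_1$, is $\bfk[\eps]/(\eps^2)$. Up to a nonzero scalar, $\eps$ is the composition $K\to\bfk\to K$ of the adjunction maps.

Set $L_+=L(p-2,1)$ and $L_-=L(1,p-2)$, in the basis of fundamental weights. We treat two cases together:
$$
(M,M_\pm)=(\bfk,L_\pm)\qquad\text{and}\qquad(M,M_\pm)=(K,\Theta L_\pm).
$$
All these modules satisfy $\|\bullet\|\leqslant1$. We set $R=\End_G(M)$, and $\eps=0$ in the first case.

\subsection{Plan of the proof}
\begin{itemize}
\item[Step 1.] We describe the extensions between $M$ and $M_\pm$ over $G_1$.
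\item[Step 2.] We find the action of the Casimir element on $M_\lambda$.
\item[Step 3.] We deduce that the products of extensions over $\Gamma$ span six $R$-lines in $\Ext^2_\Gamma(M_\lambda,M_\lambda)$, and we locate these lines.
\item[Step 4.] We look at their cross-ratios.
\end{itemize}

\subsection{Step 1}
We use the following known facts. For (a) and (b) see \cite{Yeh}, or the account in \cite{Par}. For (c) see \cite[II.12.14]{J}.

\begin{lem}
\label{lem_known}
{\rm(a)} The modules $V_\pm=H^1(\bfk,L_\pm)$ are $V$ and $V^*$, in some order. For each other $y\in\calS$, the group $G$ acts trivially on $H^1(\bfk,L(y))$.

{\rm(b)} If $L$, $L'$ are simple $G_1$-modules in the linkage class of $\mathrm T\bfk$, then $\Ext^1_{G_1}(L,L')$ has dimension $\leqslant3$, and it is zero if $L=L'$.

{\rm(c)} The ring $\Ext^*_{G_1}(\bfk,\bfk)$ is generated in degree two, and $H^2(\bfk,\bfk)=\frakg$. \qed
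\end{lem}

\begin{lem}
\label{lem_G1}
We have $H^1(M,M)=H^1(M_\pm,M_\pm)=0$ and
$$
H^1(M,M_\pm)\simeq V_\pm\otimes R,\qquad H^1(M_\pm,M)\simeq V_\pm^*\otimes R,\qquad H^2(M,M)\supset\frakg\otimes R.
$$
Here $R$ acts through $M$, and its two actions on $\frakg\otimes R$ agree. The Yoneda product is given by the product of $R$ and a nonzero map $V_\pm\otimes V_\pm^*\to\frakg$.
\end{lem}
\begin{proof}
Let $M=\bfk$. By duality and Lemma \ref{lem_known}, only the last claim needs a proof. By Theorem \ref{thm_AJS}, the module $H^2(\bfk,\bfk)$ is spanned by products of classes of degree one. Since $\frakg$ has no invariants, only the products through $L_+$ and $L_-$ can be nonzero. The diagram automorphism exchanges these two, so both are nonzero.

Let $M=K$. For a $G_1$-module $N$ and $\zeta\in\Ext^2_{G_1}(\bfk,\bfk)$, let $\zeta_N\in\Ext^2_{G_1}(N,N)$ be the cup product with $\zeta$. These classes commute with morphisms and are preserved by translation functors. We claim that $\eps\zeta_K\ne0$ for some $\zeta$. Indeed, let $\tau\colon K\to\bfk$ be the counit. By adjunction, $\eps\zeta_K$ corresponds to a nonzero multiple of $\zeta_{\mathrm T\bfk}\circ\mathrm T(\tau)$, and $\mathrm T(\tau)$ is a split surjection. If $\zeta_{\mathrm T\bfk}=0$ for all $\zeta$, then the support variety of $\mathrm T\bfk$ is zero by Lemma \ref{lem_known} (c), so $\mathrm T\bfk$ is projective. But it is a simple module different from the Steinberg module. This proves the claim.

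The socle of $\frakg\otimes R$ as a module over $G$ and $R$ is $\frakg\otimes\eps$, which is simple. So the map $\zeta\otimes r\mapsto r\zeta_K$ is injective. Next, consider the maps
$$
a\otimes r\mapsto\Theta(a)r\in H^1(K,\Theta L_\pm),\qquad b\otimes r\mapsto r\Theta(b)\in H^1(\Theta L_\pm,K)
$$
defined on $V_\pm\otimes R$ and $V_\pm^*\otimes R$. We have $\Theta(b)\Theta(a)=(ba)_K$. Thus these maps are nonzero on the socles, hence injective, and the product is as stated.

Finally, let $L,L'\in\{\bfk,L_+,L_-\}$. Adjunction gives $\Ext^1_{G_1}(\Theta L,\Theta L')=\Ext^1_{G_1}(\mathrm TL,\mathrm T\Theta L')$. The module $\mathrm T\Theta L'$ has two composition factors, both equal to $\mathrm TL'$. By Lemma \ref{lem_known} (b) this group has dimension $\leqslant6$, and it is zero if $L=L'$. The remaining claims follow.
\end{proof}

\subsection{Step 2}
\label{s_step2}
Represent $\mu\in C$ by a triple of integers $(\mu_1,\mu_2,\mu_3)$. We view $M_\mu$ as a $\mathfrak{gl}_3$-module on which the identity matrix acts by $\mu_1+\mu_2+\mu_3$. We identify $\End_G(M_\mu)$ with $R$ by the translation functor. Let $x_{ab}$ be the action of the matrix unit $E_{ab}$. Set
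$$
y(\mu)=(\mu_1+1-\eps,\ \mu_2,\ \mu_3-1+\eps)\in R^3.
$$

\begin{lem}
\label{lem_Cas}
We can normalize $\eps$ in such a way that, for each $\mu\in C$, the Casimir element $\sum_{a,b}x_{ab}x_{ba}$ acts on $M_\mu$ by $\sum_iy(\mu)_i^2-2$.
\end{lem}
\begin{proof}
For $M=\bfk$ this is the usual formula. Let $M=K$. Tilting modules, their endomorphisms and the translation functors all lift to $\bbZ_p$. Thus the lifts of the modules $K_\mu$ have a common endomorphism ring $\widetilde R$, with $\widetilde R\otimes\bfk=R$. The action on the Weyl factors with highest weights $\mu$ and $s\cdot\mu$ embeds $\widetilde R$ in $\bbZ_p\times\bbZ_p$, independently of $\mu$. The image is a local order, so it is generated by $\tilde\eps=(0,p^a)$ for some $a\geqslant1$.

Set $u=(\mu_1+1,\mu_2,\mu_3-1)$ and $d=u_1-u_3$. The reflection $s$ adds $(p-d)(1,0,-1)$ to $u$. Hence the Casimir element acts on the first factor by $\sum u_i^2-2$, and on the second one by $\sum u_i^2-2+2p(p-d)$. This shows that $a=1$, and that the Casimir element is $\sum u_i^2-2+2(p-d)\tilde\eps$. Take for $\eps$ the reduction of $\tilde\eps$.
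\end{proof}

\subsection{Step 3}
Set $Y=M_\lambda$ and $(y_1,y_2,y_3)=y(\lambda)$. The six elements $y_i$, $y_i-1$ are distinct modulo $\eps$, because $\lambda$ is deep. Consider the six $\Gamma$-modules $Y'=(M_\pm)_\mu$, where $\lambda-\mu$ is a weight of $V_\pm$.

\begin{lem}
\label{lem_lines}
The six subspaces $\Ext^1_\Gamma(Y',Y)\circ\Ext^1_\Gamma(Y,Y')$ of $\Ext^2_\Gamma(Y,Y)$ span a free $R$-module of rank two. In a suitable basis $v_0,v_1$ they are the lines
$$
R(v_0+y_iv_1),\qquad R(v_0+(y_i-1)v_1),\qquad i=1,2,3.
$$
\end{lem}
\begin{proof}
Set $U=\Hom_G(Y,\frakg\otimes Y)$. By Lemma \ref{lem_dec} we have
$$
U=\Hom_G(V(\lambda),\frakg\otimes V(\lambda))\otimes R.
$$
Consider the map $U\to\Ext^2_\Gamma(Y,Y)$, $f\mapsto\ev_\lambda\circ f$. It is the restriction of $\Phi$ given by the inclusion $\frakg\otimes R\subset H^2(M,M)$. So it is injective.

Fix $Y'$. Let $\varphi\colon V(\lambda)\to V_\pm\otimes V(\mu)$ and $\psi\colon V(\mu)\to V_\pm^*\otimes V(\lambda)$ be nonzero. They are unique up to scalars. By Lemmas \ref{lem_bij} and \ref{lem_G1}, the $R$-modules $\Ext^1_\Gamma(Y,Y')$ and $\Ext^1_\Gamma(Y',Y)$ are generated by $\Phi(\varphi)$ and $\Phi(\psi)$. By Lemma \ref{lem_comp}, their product is the $R$-submodule of $U$ generated by the image of
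$$
(1\otimes\psi_M)\circ\varphi_M\in\Hom_G(Y,V_\pm\otimes V_\pm^*\otimes Y)=\End_G(V_\pm^*\otimes Y).
$$
This endomorphism factors through $M_\mu$, and it is nonzero on the top $V_\pm^*\otimes V(\lambda)$. Hence it is the projection on the summand $M_\mu$ of $V_\pm^*\otimes Y$, up to a unit of $R$. So we must find the images in $U$ of the projections of
$$
V\otimes Y=\bigoplus_iM_{\lambda+e_i},\qquad V^*\otimes Y=\bigoplus_iM_{\lambda-e_i}.
$$

Set $\calA=(\End(V)\otimes\End(Y))^G$. We have $U=\calA/R$. With its usual product, $\calA$ is $\End_G(V\otimes Y)\simeq R^3$. Let $\diamond$ be the product of $\calA$ obtained by reversing the product of $\End(V)$. Transposition identifies $(\calA,\diamond)$ with $\End_G(V^*\otimes Y)$. Consider the element $B=\sum_{a,b}E_{ab}\otimes x_{ba}$ of $\calA$. The Casimir element acts on $V$ and $V^*$ by $3$. So Lemma \ref{lem_Cas} implies that $B$ acts on $M_{\lambda+e_i}$ by $y_i-1$, and that its transpose acts on $M_{\lambda-e_i}$ by $y_i+1$. In particular $1,B,B^2$ is an $R$-basis of $\calA$, and $B,B^2$ is an $R$-basis of $U$. The relation $\sum_b[x_{db},x_{ba}]=3x_{da}-\delta_{a,d}\sum_bx_{bb}$ gives
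$$
B\diamond B\equiv B^2+3B\mod R.
$$
Let $\{i,j,k\}=\{1,2,3\}$. Set $v_1=B$ and $v_0=B^2-(y_1+y_2+y_3-2)B$. Up to units, the projections on $M_{\lambda+e_i}$ and $M_{\lambda-e_i}$ are
\begin{align*}
(B-y_j+1)(B-y_k+1)&\equiv v_0+y_iv_1\mod R,\\
(B-y_j-1)\diamond(B-y_k-1)&\equiv v_0+(y_i-1)v_1\mod R.\qedhere
\end{align*}
\end{proof}

\subsection{Step 4}
The cross-ratio of the four lines with parameters $y_i$, $y_i-1$, $y_j$, $y_j-1$ is
$$
r_{ij}=\frac{(y_i-y_j)^2}{(y_i-y_j)^2-1}\in R.
$$

\begin{proof}[Proof of Theorem \ref{thm_B}]
(a) Take $M=\bfk$, so that $Y=S$. The space $\Ext^2_\Gamma(S,S)$ is a plane by \eqref{eq_ext} and \eqref{eq_Br}. A simple module $S'$ with $\Ext^1_\Gamma(S,S')\ne0$ is a composition factor of $P(0,\lambda)$. So it is $S(y,\mu)$ for some $y\in\calS$ and $\mu\in\Lambda$. If $L(y)\ne L_\pm$, then the products through $S'$ vanish by Lemmas \ref{lem_comp} and \ref{lem_known}. The remaining products give the six lines in Lemma \ref{lem_lines}.

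On the other hand, $\Ext^2_{G_1T}(\bfk,\bfk)$ is the zero weight space of $\frakg$. The nonzero products are the images of the spaces $(V_\pm)_\eta\otimes(V_\pm^*)_{-\eta}$, where $\eta$ is a weight of $V_\pm$. For both signs they are the three lines spanned by the images of the matrices $E_{ii}$.

(b) Take $M=K$ and set $A=e\bfk\Gamma e$. By Lemmas \ref{lem_res} and \ref{lem_dec}, the module $Y$ and the six modules $Y'$ have projective resolutions whose terms of degree $\leqslant3$ are direct sums of summands of $\bfk\Gamma e$. Hence multiplication by $e$ preserves the extension groups of degree $\leqslant2$ between these modules, together with their products. We keep the notation $Y$, $Y'$ for the resulting $A$-modules. We have $\End_A(Y)=R$ by Lemma \ref{lem_bij}. Moreover $Y$ has a simple top, being a quotient of $eP(0,\lambda)$.

Suppose that $A$ has a positive grading. By Lemmas \ref{lem_bij} and \ref{lem_G1}, the modules $Y$ and $Y'$ have no self-extensions. So their orbits in the varieties of $A$-modules are open, and are therefore stable under the action of $\bfk^\times$ given by the grading. After multiplying the grading of $A$ by a positive integer, we can lift this action to each of these modules. Thus we may assume that they are graded.

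Then $\bfk^\times$ acts on $R$ by ring automorphisms, and it acts semilinearly on $\Ext^2_A(Y,Y)$. It preserves each of the six lines in Lemma \ref{lem_lines}. Hence it fixes $r_{13}$, that is, $r_{13}$ is an endomorphism of $Y$ of degree zero. Since the grading is positive and $Y$ has a simple top, the lowest graded component of $Y$ is simple over $A_0$ and generates $Y$. So $r_{13}$ is a scalar. But we have $y_1-y_3=d-2\eps$ with $d=\lambda_1-\lambda_3+2$, and therefore
$$
r_{13}=\frac{d^2}{d^2-1}+\frac{4d}{(d^2-1)^2}\,\eps.
$$
As $0<d<p$, this is not a scalar. This contradiction proves (b).
\end{proof}

\end{document}
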